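\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bd}{\partial}
\newcommand{\Nov}{\operatorname{Nov}}

\begin{document}

\title{Virtual fibrations of 3--manifolds with prescribed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a relative form of the virtual fibring theorem. Let $M$ be a compact orientable 3--manifold whose interior is hyperbolic of finite volume. A fibration of $\bd M$ over the circle extends to a fibration of some finite cover of $M$ if and only if its cohomology class extends rationally over $M$. The fibration can also be made to agree with a given extension on all lifts of finitely many loops. It follows that any choice of one slope on each cusp is the boundary of a virtual fibre, on all boundary tori of the cover at once. The degeneracy slopes can be prescribed as well, subject only to being different from the boundary slopes. This answers a question of Sun in a strong form. The main step is the construction of norm-minimizing surfaces which meet every cusp, but whose boundary curves cancel.
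\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The boundary slopes of immersed essential surfaces were one motivation for the work of Kang and Rubinstein on spun normal surfaces \cite{KR}. They record the conjecture that in a simple knot complement all slopes occur, and their programme divides essential surfaces into two kinds. Surfaces which are not virtual fibres should be homotopic to spun normal surfaces (see \cite{Wa} for the embedded case), and their boundaries are then constrained by the boundary map of \cite{KR}. The virtual fibres, ie the surfaces which lift to fibres of bundle structures on finite covers, escape this analysis. In this paper we determine which slopes they have.

For surfaces of the first kind the conjecture is now a theorem. After examples of Baker \cite{Ba}, Oertel \cite{Oe} and Maher \cite{Ma}, Baker and Cooper \cite{BC} found for each slope a geometrically finite surface whose boundary curves are multiples of it. Przytycki and Wise \cite{PW} deal with several cusps. Virtual fibres exist by the theorems of Agol \cite{Ag2,Ag3} and Wise \cite{Wi}. However, Agol's argument finds a fibration by perturbing a cohomology class in a finite cover, and the perturbation changes the boundary slopes.

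The closest earlier result is due to Sun \cite[Section 3.2]{Su}. He calls a slope on a boundary torus $T$ virtually fibred if some finite cover has a fibre with this slope on \emph{one} torus lying over $T$. He proves that all but finitely many slopes have this property, and that all do when the manifold is arithmetic. He asks whether all do in general. The other boundary tori of the cover are not controlled, so the fibre need not project to a surface with a single boundary slope.

Our main result, Theorem \ref{main}, says that the only obstruction to prescribing a virtual fibration on the boundary is cohomological. Given a rational class $\psi$ which is non-zero on every boundary torus, and finitely many loops, there is a fibration of a finite cover whose class equals $\psi$ on the whole boundary and on all lifts of the loops. From this we deduce Theorem \ref{slopes}: if two different slopes $\alpha_T,\beta_T$ are chosen on each boundary torus $T$, then some finite cover fibres with boundary slope $\alpha_T$ and degeneracy slope $\beta_T$ on \emph{every} torus over $T$. In particular, a link with hyperbolic complement lifts to a closed braid in a fibred branched cover. The main theorem applies to closed manifolds too. There it gives a fibred cover in which all lifts of any given finite set of loops are homotopic into a fibre.

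Throughout, $M$ is a compact connected orientable 3--manifold whose interior has a complete hyperbolic metric of finite volume. So $\bd M$ is a possibly empty union of tori. Covers are connected. A \emph{lift} of a loop is any loop in the cover which covers it, possibly with degree greater than one. Surfaces are compact, oriented and properly embedded, and $[S]\in H^1(M;\Z)$ is the class dual to $S$.

We recall Thurston's theory \cite{Th2}. Let $\chi_-(S)$ be the sum of $-\chi$ over the components of $S$ with $\chi<0$. The least value of $\chi_-$ in a class defines a norm $x$ on $H^1(M;\R)$, and surfaces attaining it are \emph{norm-minimizing}. The classes of fibrations over the circle are the integral points of the \emph{fibred cones}. These are finitely many rational polyhedral cones, each the open cone on a top-dimensional face of the unit ball.

A \emph{slope system} $\beta$ is a choice of a slope $\beta_T$ on each boundary torus $T$. A \emph{marking} of $M$ is a slope system $\beta$ together with a finite set $\CC$ of loxodromic loops, which we require to be non-empty if $M$ is closed. The \emph{test loops} are the members of $\CC$ and, for each $T$, one loop $z_T$ which forms a basis of $\pi_1T$ with $\beta_T$. A finite cover is marked by all the lifts of $\beta$ and $\CC$. We keep the same names for lifted slopes and pulled back classes.

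\begin{df}\label{cancel}
A surface $F$ in a marked manifold $M$ is a \emph{cancelling surface} if the following hold.
\begin{itemize}
\item[(a)] $F$ is norm-minimizing, each component has negative Euler characteristic, and all boundary curves have slope $\beta$.
\item[(b)] $[F]$ vanishes on $\bd M$ and on each loop of $\CC$.
\item[(c)] Each test loop has non-zero algebraic intersection with some component of $F$.
\end{itemize}
\end{df}

So $F$ cuts every boundary torus and every loop of $\CC$ in an essential way, although its class does not see them. In Sections \ref{sec2} and \ref{sec3} we construct cancelling surfaces in finite covers. They are unions of widely separated surfaces in a long cyclic cover, taken in pairs with opposite orientations. In Section \ref{sec4} we cut along such a surface and then along $\psi$. The remaining pieces embed in a quotient of $\pi_1M$ where the cusps and the loops have become finite. So we can perturb to a fibration using only classes from this quotient, and these do not disturb the boundary. This last step follows the strategy of Agol \cite{Ag2}, in the algebraic form given to it by Kielak \cite{Ki}. Section \ref{sec5} contains the application to slopes.

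\section{Cohomology classes in finite covers}\label{sec2}

In this section we find the cohomology class whose cyclic covers will contain a cancelling surface. We need two consequences of the theory of special groups.

A group $G_1$ is \emph{RFRS} if it has a chain of finite index normal subgroups $G_1\ge G_2\ge\cdots$ with trivial intersection, such that $G_{j+1}$ contains the kernel of $G_j\to H_1(G_j;\Q)$. Virtually special groups are virtually RFRS \cite{Ag2}. The group $\pi_1M$ is virtually compact special, and its finitely generated subgroups are separable \cite{Ag3,Wi}.

\begin{lem}\label{rfrs}
Let $g_1,\dots,g_k$ be elements of infinite order in a finitely generated virtually RFRS group $G$. There are a finite index subgroup $G_0$ and a homomorphism $G_0\to\Z$ which is non-zero on every non-trivial element of $G_0$ conjugate in $G$ to a power of some $g_i$.
\end{lem}

\begin{proof}
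Take a chain as above in a finite index subgroup $G_1$. A non-trivial power of $g_i$ lies in $G_j\setminus G_{j+1}$ for some $j$, and so is non-zero in $H_1(G_j;\Q)$. Let $G_0$ be a finite index normal subgroup of $G$ contained in these finitely many groups $G_j$. The non-trivial powers of $g_i$ in $G_0$ are non-zero in $H_1(G_0;\Q)$, and by normality so are their conjugates. They lie on finitely many lines, so a generic homomorphism will do.
\end{proof}

\begin{lem}\label{quotient}
Let $M$ be marked. Let $H_1,\dots,H_k$ be convex cocompact subgroups of $\pi_1M$, none of which contains a conjugate of a non-trivial power of a loop of $\CC$. There is a surjection $q\colon\pi_1M\to G$ onto an infinite virtually RFRS group, such that $q$ is injective on each $H_i$, and each boundary subgroup and each loop of $\CC$ has finite image.
\end{lem}

\begin{proof}
There are infinitely many primitive closed geodesics, so we may add an infinite cyclic group to the list of the $H_i$. Then $G$ will be infinite.

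Let $\mathcal P$ consist of the boundary subgroups and the maximal cyclic subgroups containing the loops of $\CC$, one from each conjugacy class. Then $\pi_1M$ is hyperbolic relative to $\mathcal P$ \cite{Os}. Let $G$ be the quotient obtained by killing the $n$th powers of all elements of the groups in $\mathcal P$. If $n$ is sufficiently divisible, $G$ is hyperbolic and virtually special, by the relative form of Wise's malnormal special quotient theorem (\cite[Theorem 15.6]{Wi}, \cite[Theorem 2]{Ei}).

Each $H_i$ is undistorted, hence relatively quasiconvex \cite{Hr}, and it meets the conjugates of the members of $\mathcal P$ trivially. Such a subgroup injects into every sufficiently long filling \cite[Proposition 4.4]{AGM}.
\end{proof}

We can now state the result of this section. Filling along a slope system to find classes which vanish on it is an idea from \cite{PW}. The use of separability in the third step is also familiar, see for example \cite{Lub}.

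\begin{thm}\label{classes}
Every marked manifold has a finite cover with a surface $E$ and a primitive integral class $\theta$, such that $\theta$ vanishes on $\beta$ and on the fundamental group of each component of $E$, and
$$0<|[E](z)|<|\theta(z)|\quad\text{for every test loop } z.$$
\end{thm}

\begin{proof}
We pass to a finite cover several times, and call it $M$ each time.

First we find a class $\theta_0$ which vanishes on $\beta$ and is non-zero on all test loops. For large $n$, killing all the elements $\beta_T^{\,n}$ gives the fundamental group of a closed hyperbolic orbifold, by the hyperbolic Dehn surgery theorem \cite{Th1,DM}. (If $M$ is closed, there is nothing to kill.) The loops $z_T$ become the core geodesics. The loops of $\CC$ stay loxodromic, since the holonomy converges to that of $M$ as $n\to\infty$. The orbifold group is virtually RFRS \cite{Ag3}. Lemma \ref{rfrs} gives a cover and a class $\theta_0$ which is non-zero on all lifts of the test loops. It vanishes on the lifts of $\beta$, as these map to torsion elements.

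Next we make the class non-fibred. The group $G$ of Lemma \ref{quotient} has a finite index subgroup which maps onto $\Z$. So in a further cover there is a class $\eta\ne0$ which vanishes on $\bd M$ and on $\CC$. All classes on the line $\theta_0+t\eta$ vanish on $\beta$ and agree with $\theta_0$ on the test loops. A fibred cone contains no line, since $x$ is a norm and is linear on the cone. So if $\theta_0$ lies in a fibred cone, the line meets the frontier of that cone in a rational point. In either case, after scaling, we have a primitive non-fibred class $\theta_1$ which vanishes on $\beta$ and on no test loop.

Let $E$ be a norm-minimizing surface for $\theta_1$ with the fewest components. It is incompressible, has no null-homologous component, and its boundary has slope $\beta$. The third step is to arrange that the classes of its components span a space of dimension at least two. Suppose they do not. Each component is non-separating and so has a primitive class, which must be $\pm\theta_1$. By minimality $E$ is connected. Let $Q$ be the result of cutting $M$ along $E$.

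If both copies of $\pi_1E$ were equal to $\pi_1Q$, the kernel of $\theta_1$ would be finitely generated, and $\theta_1$ would be fibred by Stallings' theorem \cite{St}. So one copy $E^+\subset\bd Q$ carries a proper subgroup. By separability, some finite index subgroup of $\pi_1M$ contains $\pi_1E^+$ but not $\pi_1Q$. In the corresponding cover, some component $Q'$ over $Q$ has two boundary surfaces over $E^+$.

Consider the dual graph of the preimage of $E$, directed by the normal orientation. Lifting a loop which crosses $E$ once shows that every edge lies on a directed cycle, and hence on a simple one. A simple directed cycle contains at most one of the two edges just found at the vertex $Q'$. So the two corresponding surfaces have independent classes. We replace $E$ by its preimage.

Finally, let $\Lambda$ be the lattice of integral classes in the rational span of the components of $E$. Its elements vanish on $\beta$ and on the fundamental groups of the components of $E$. Choose a basis $e_1,e_2,\dots$ of $\Lambda$ with $[E]$ a multiple of $e_1$. Since $e_1(z)\ne0$ for each test loop, $\theta=pe_1+e_2$ has the required properties when $p$ is large.
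\end{proof}

\section{Cancelling surfaces in cyclic covers}\label{sec3}

In this section $M$, $E$ and $\theta$ are as in the conclusion of Theorem \ref{classes}. Since $\theta$ is primitive, tubing components together gives a connected surface $D$ dual to $\theta$, with boundary of slope $\beta$. We do not need $D$ to be incompressible.

Let $M_\infty$ be the infinite cyclic cover defined by $\theta$, let $\tau$ generate its covering group, and put $M_d=M_\infty/\tau^d$. The lifts of $D$ cut $M_\infty$ into a chain of connected layers. As $\theta(z_T)\ne0$ for every $T$, the boundary of $M_\infty$ consists of infinite annuli with cores of slope $\beta$.

The first point is that a norm-minimizing surface cannot be spread over many layers.

\begin{lem}\label{gap}
There is a constant $K$, independent of $d$, with the following property. Every class $\phi\in H^1(M_d;\Z)$ which vanishes on $\bd M_d$ is represented by a norm-minimizing surface meeting at most $Kx(\phi)$ of the $d$ lifts of $D$.
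\end{lem}

\begin{proof}
Write the hyperbolic metric on disjoint cusp neighbourhoods as $dr^2+e^{-2r}g_T$, $r\ge0$, and put $r=0$ on the rest of the manifold. Replace $e^{-r}$ by a positive convex function on an interval $[0,r_1]$, which equals $e^{-r}$ for $r\le1$ and has positive derivative at $r_1$. This gives a metric on $M$ of non-positive curvature, with strictly convex boundary, which is hyperbolic where $r\le1$. We arrange that $D$ meets the collar $U=\{r>0\}$ in vertical annuli, and lift everything to $M_d$.

Take a norm-minimizing surface for $\phi$. Its boundary curves cancel on each torus, so by tubing adjacent pairs we may assume it is closed. We may also assume its components have negative Euler characteristic. They are then incompressible and not null-homologous. By Freedman, Hass and Scott \cite{FHS}, each component is homotopic to an embedded least area surface, and any two of these are disjoint or equal. (A double cover of a one-sided surface cannot arise, as it would be null-homologous.) Let $S^*$ be their union. Taking parallel copies where necessary gives a norm-minimizing surface $S$ for $\phi$, as close to $S^*$ as we wish.

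The curvature of a minimal surface is at most the ambient sectional curvature. So by Gauss--Bonnet, the part of $S^*$ where $r\le1$ has area at most $2\pi x(\phi)$. Fix $\epsilon<1/2$ less than the hyperbolic injectivity radius of $M$ on $\{r\le1\}$. By monotonicity, an $\epsilon$--ball centred at a point of $S^*$ with $r\le1/2$ contains area at least $\pi\epsilon^2$ of $S^*$. Hence $S\setminus U$ is covered by at most $2x(\phi)/\epsilon^2$ balls of radius $3\epsilon$. Each of these meets a number of lifts of $D$ bounded independently of $d$. So $S\setminus U$ meets at most $Kx(\phi)$ lifts, for a suitable $K$.

Any other lift of $D$ meets $S$ only in curves on its vertical annuli. First remove all the inessential curves by disk surgeries, which do not increase $\chi_-$. The curves which remain are cores of the annuli. Take the outermost one, cut $S$ along it, and attach two parallel copies of the annulus joining it to $\bd M_d$. This changes neither the class nor the Euler characteristic. It creates no disk, since $\beta$ is essential. Repeating the operation removes all intersections with these lifts without increasing $\chi_-$.
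\end{proof}

Call a compact surface in $M_\infty$ \emph{efficient} if it minimizes $\chi_-$ among the compact surfaces having the same class in $H^1(M_\infty;\Z)$. This is ordinary cohomology, so a lift of $D$ has class zero. Efficiency is preserved by $\tau$ and by reversing orientation.

\begin{lem}\label{union}
Let $F_1,\dots,F_m$, $m\ge2$, be efficient surfaces which embed disjointly in $M_d$, in this cyclic order. Suppose that between any two consecutive ones there are more than $K\sum\chi_-(F_i)$ lifts of $D$ which miss all the $F_i$. If the class of $F=\bigcup F_i$ vanishes on $\bd M_d$, then $F$ is norm-minimizing.
\end{lem}

\begin{proof}
Let $S$ be the surface given by Lemma \ref{gap} for the class $[F]$. Between any two consecutive $F_i$, some lift of $D$ misses both $F$ and $S$. Cut $M_d$ along these $m$ lifts. We get blocks $B_i\supset F_i$, which we regard as subsets of $M_\infty$. Put $S_i=S\cap B_i$.

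The class $[S_i]-[F_i]\in H^1(M_\infty;\Z)$ vanishes on $B_i$. It also vanishes on the two pieces of $M_\infty$ outside $B_i$, since neither surface meets them. As $D$ is connected, the Mayer--Vietoris sequence shows that the class is zero. Therefore $\chi_-(S_i)\ge\chi_-(F_i)$, and adding gives $\chi_-(S)\ge\chi_-(F)$.
\end{proof}

It remains to see that an efficient surface is forced to meet the test loops. This is where the inequality of Theorem \ref{classes} is used.

\begin{thm}\label{exists}
Every marked manifold has a finite cover containing a cancelling surface.
\end{thm}

\begin{proof}
Since $\theta$ vanishes on each component of $E$, we can lift $E$ homeomorphically to a compact surface $\widetilde E\subset M_\infty$. Let $F_0$ be an efficient surface in the class of $\widetilde E$.

A component of $F_0$ with $\chi\ge0$ is null-homologous in $M_d$ for all large $d$, because $x$ is a norm. So it is null-homologous in $M_\infty$, and we discard it. There are then no inessential boundary curves, as capping one off would lower $\chi_-$. Thus the components of $F_0$ have negative Euler characteristic and $\bd F_0$ has slope $\beta$.

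Let $z$ be a test loop, oriented so that $k=\theta(z)>0$. Its preimage in $M_\infty$ consists of $k$ lines, which run from one end to the other and are permuted cyclically by $\tau$. Write $\ell\cdot S$ for the algebraic intersection number of such a line $\ell$ with a compact surface $S$. If $\ell,\ell'$ are two of the lines, the difference $\ell\cdot S-\ell'\cdot S$ depends only on the class of $S$ in $H^1(M_\infty;\Z)$. Indeed, the layers are connected, so long segments of $\ell$ and $\ell'$ can be joined into a loop by paths far out in the two ends.

The sum of the $k$ numbers $\ell\cdot\widetilde E$ is $[E](z)$. Since $0<|[E](z)|<k$, this is not a multiple of $k$, and the numbers are not all equal. So the numbers $\ell\cdot F_0$ are not all equal either, and one of them is non-zero. As $\tau$ permutes the lines transitively, each of them has non-zero intersection with some translate of $F_0$.

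List the lines over all the test loops as $\ell_1,\dots,\ell_s$, and choose translates $F_i$ of $F_0$ with $\ell_i\cdot F_i\ne0$. Let $b$ be a large common multiple of the numbers $\theta(z)$, so that $\tau^b$ preserves each line. Put $d=2sb$, and let $F\subset M_d$ be the image of
$$\bigcup_{i=1}^s\big(\tau^{2ib}F_i\ \cup\ -\tau^{(2i+1)b}F_i\big),$$
where the minus sign reverses the orientation.

The lifts of the test loops to $M_d$ are the loops $\ell_j/\tau^d$. The two members of each pair in $F$ have opposite intersection numbers with each of them. As $\bd F$ has slope $\beta$, it follows that $[F]$ vanishes on $\bd M_d$ and on the lifts of $\CC$. This is condition (b) of Definition \ref{cancel}. For large $b$, Lemma \ref{union} gives (a). Finally $\ell_i/\tau^d$ has non-zero intersection with $\tau^{2ib}F_i$, and so with one of its components. Every boundary torus of $M_d$ contains one of these loops, so (c) holds.
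\end{proof}

\section{The relative virtual fibring theorem}\label{sec4}

In this section we turn a cancelling surface into a fibration. Fibrations will be recognized by their Novikov homology, so we begin with the facts we need about it.

For a homomorphism $\omega\colon\Gamma\to\R$, the ring $\Nov(\Gamma,\omega)$ consists of the formal sums $\sum a_gg$, $a_g\in\Q$, which for every $t$ have only finitely many non-zero terms with $\omega(g)\le t$. Let $(X,Y)$ be a finite CW pair and $\omega\in H^1(X;\R)$. We call the pair \emph{$\omega$--acyclic} if, on each component $X_0$, its homology with coefficients in $\Nov(\pi_1X_0,\omega)$ is zero.

Suppose $X$ is connected and $\omega$ factors through a homomorphism $f\colon\pi_1X\to\Gamma$. Then $f$ extends to a homomorphism of Novikov rings. A finite acyclic free complex is contractible, so an $\omega$--acyclic pair is also acyclic over $\Nov(\Gamma,\omega)$. If $f$ is injective the converse holds, because $\Nov(\pi_1X,\omega)$ is then a direct summand of $\Nov(\Gamma,\omega)$ as a $\Q\pi_1X$--module.

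We will use the following three theorems.
\begin{itemize}
\item[(N1)] If $M$ is $\omega$--acyclic and $\omega\ne0$, then $\omega$ lies in a fibred cone. This combines Sikorav's description of the Bieri--Neumann--Strebel invariant (see \cite[Theorem 5.3]{Fi} for rational coefficients) with \cite[Theorem E]{BNS}.
\item[(N2)] Let $(W,R_+,R_-,\gamma)$ be a connected taut sutured manifold with infinite fundamental group, and with $R_\pm$ and $\gamma$ incompressible. Then all $\ell^2$--Betti numbers of $(W,R_+)$ vanish. This is due to Herrmann \cite[Theorem 1.1]{He}.
\item[(N3)] Let $G$ be a finitely generated RFRS group and $A_*$ a finite complex of finitely generated free $\Q G$--modules whose $\ell^2$--Betti numbers vanish. Then there are a finite index subgroup $G'$ and a homomorphism $\eta\colon G'\to\Z$ such that $A_*\otimes_{\Q G'}\Nov(G',\eta)$ is acyclic. This is due to Kielak \cite[Theorem 5.2]{Ki}.
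\end{itemize}

For sutured manifolds we refer to \cite{Ga1}. Taut means that $W$ is irreducible and that $R_\pm$ are incompressible and minimize $\chi_-$ in $H_2(W,\gamma)$. The next lemma is an algebraic version of the familiar operation of spinning along a decomposing surface.

\begin{lem}\label{glue}
Let $X$ be a compact oriented 3--manifold, $Y\subset\bd X$ a compact subsurface, and $S\subset X$ a surface transverse to $\bd Y$. Let $X'$ be the result of cutting $X$ along $S$. Let $Y'\subset \bd X'$ be the union of the cut open $Y$ with the copy $S^+$ of $S$ whose normal points out of $X'$. If $\omega\in H^1(X;\R)$ and $(X',Y')$ is $\omega$--acyclic, then $(X,Y)$ is $(n[S]+\omega)$--acyclic for all large $n$.
\end{lem}

\begin{proof}
We may suppose $X$ is connected, with fundamental group $\Gamma$. Triangulate $X$ so that $S$ and $Y$ are subcomplexes. The lifts of $S$ cut the universal cover into regions. Give the regions integer heights $h$, increasing by one across each lift of $S$ in the direction of the normal. A simplex in a lift of $S$ is assigned to the region on its positive side.

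The boundary operator of the relative chain complex of the universal cover is a sum $\bd=\bd_0+\bd_1$, where $\bd_0$ preserves height and $\bd_1$ raises it by one. Here $\bd_0$ is the boundary operator of $(X',Y')$, with coefficients extended to $\Q\Gamma$.

Choose one region over each component of $X'$, with stabilizer $\Gamma_i$, and take a $\Q\Gamma$--basis of simplices from these regions. By hypothesis $\bd_0$ has a chain contraction $s$, whose matrix is block diagonal with entries in the rings $\Nov(\Gamma_i,\omega)$. Since $[S]$ vanishes on $\Gamma_i$, these are subrings of $\Nov(\Gamma,n[S]+\omega)$ for every $n$.

Give the translate $g\sigma$ of a basis simplex $\sigma$ the weight $nh(g\sigma)+\omega(g)$. This differs from $(n[S]+\omega)(g)$ by a constant depending only on $\sigma$ and $n$. The operator $u=\bd_1s+s\bd_1$ raises the height by one, and lowers $\omega(g)$ by at most a constant independent of $n$. So for large $n$ it raises weights by at least one, and $1+u$ is inverted by the geometric series. But $1+u=\bd s+s\bd$ is a null-homotopic chain map. Hence the homology is zero.
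\end{proof}

We come to the main theorem.

\begin{thm}\label{main}
Let $M$ be a compact connected orientable 3--manifold whose interior is hyperbolic of finite volume. Let $\psi\in H^1(M;\Q)$ be non-zero on every boundary torus, and let $\CC$ be a finite set of loops in $M$. Then there are a finite cover $p\colon M'\to M$ and a fibration $M'\to S^1$ whose class agrees with $p^*\psi$ on $\bd M'$ and on every lift of every loop of $\CC$.
\end{thm}

\begin{proof}
Null-homotopic and peripheral loops impose no extra condition, so we assume the loops of $\CC$ are loxodromic. If $M$ is closed and $\CC$ is empty, we add a loop. Choose any slope system $\beta$ with $\psi(\beta_T)\ne0$ for all $T$. After passing to a finite cover, we may assume that $\psi$ is integral and, by Theorem \ref{exists}, that $M$ contains a cancelling surface $F$. Put $\phi=[F]$. Then $x(\phi)=\chi_-(F)>0$.

\medskip
We first cut $M$ along $F$ to get a manifold $W$. Its boundary contains two copies $F^+,F^-$ of $F$, with normals pointing out and in respectively. By (c), $F$ meets every boundary torus, so the rest of $\bd W$ consists of annuli with cores of slope $\beta$. Let $R_\pm$ be the union of $F^\pm$ with the annuli having both ends on $F^\pm$, and let $\gamma$ be the union of the other annuli.

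This sutured manifold is taut. For a surface in $W$ which is homologous to $R_\pm$ in $H_2(W,\gamma)$ is a surface in $M$ with class $\phi$. So its complexity is at least $\chi_-(F)=\chi_-(R_\pm)$. All components of $F$ and $R_\pm$ have negative Euler characteristic, so a compression would lower $\chi_-$. Hence they are incompressible, and $W$ is irreducible.

Every class in a taut sutured manifold is dual to an incompressible surface giving a taut decomposition (\cite[Lemma 0.7]{Ga2}, \cite[Theorem 2.6]{Sc}). Let $S\subset W$ be such a surface for $\psi|_W$, taken empty in any component where $\psi$ vanishes. Let $(W',R'_+,R'_-,\gamma')$ be the result of the decomposition. The fundamental groups $H_j$ of its components $W'_j$ inject into $\pi_1M$.

\medskip
Next we check that the groups $H_j$ satisfy the hypotheses of Lemma \ref{quotient}. The class of every component of $F$ vanishes on $H_j$. So by (c), $H_j$ contains no conjugate of a non-trivial power of a loop of $\CC$. For the same reason, any parabolic element of $H_j$ is conjugate to a power of some $\beta_T$. But $\psi$ vanishes on $H_j$, since $W'$ misses $S$, while $\psi(\beta_T)\ne0$. Therefore $H_j$ has no parabolic elements.

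By tameness \cite{Ag1,CG} and the covering theorem \cite{Ca}, a finitely generated subgroup of $\pi_1M$ is either geometrically finite or a virtual fibre group. The classes vanishing on a virtual fibre group form a space of dimension at most one. Take a test loop $z$ and a component $F_z$ of $F$ with $[F_z](z)\ne0$. Since $\phi\ne0$ and $\phi(z)=0$, the classes $\phi$ and $[F_z]$ are independent, and both vanish on $H_j$. So $H_j$ is geometrically finite, and hence convex cocompact.

Let $q\colon\pi_1M\to G$ be the quotient given by Lemma \ref{quotient}.

\medskip
Now we find the perturbation. If $W'_j$ is a ball, tautness makes it a product, and it deformation retracts to its part of $R'_+$. Otherwise $H_j$ is infinite. The sutures of $W'_j$ are then incompressible, for a compressible suture would bound disks in both $R'_+$ and $R'_-$, and $W'_j$ would be a ball. So (N2) applies. In both cases the chain complex of the universal cover of $(W'_j,R'_+\cap W'_j)$ has vanishing $\ell^2$--Betti numbers.

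Induce these complexes to $G$ along the injections $q|_{H_j}$, and let $A_*$ be their direct sum. Vanishing of $\ell^2$--Betti numbers is preserved by induction and by restriction to finite index subgroups \cite[Theorem 1.35]{Lu}. Applying (N3) to a RFRS subgroup of finite index in $G$, we get a finite index subgroup $G'\le G$ and a homomorphism $\eta\colon G'\to\Z$ such that $A_*$ is acyclic over $\Nov(G',\eta)$.

Pass to the cover of $M$ defined by $q^{-1}(G')$, and replace $F$, $W$, $S$ and $W'$ by their preimages. As a complex of $\Q G'$--modules, $A_*$ has one summand for each component of the new $W'$. This summand is induced from the chain complex of the component relative to $R'_+$, along an injection of its fundamental group into $G'$. Hence $(W',R'_+)$ is $\eta$--acyclic. Also $\eta$ vanishes on $\bd M$ and on the lifts of $\CC$, because these have finite image in $G$.

\medskip
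Finally we glue back. Apply Lemma \ref{glue} to $(W,R_+)$ and $S$. The surface $Y'$ of the lemma differs from $R'_+$ only by a collar. So $(W,R_+)$ is $(a\psi+\eta)$--acyclic for some positive integer $a$.

The pair $(R_+,F^+)$ is, by excision, a union of annuli relative to their boundaries. The chain complex of each annulus is equivalent to the two term complex given by multiplication by $\beta-1$, where $\beta$ is its core. This element is invertible in the Novikov ring, because $(a\psi+\eta)(\beta)=a\psi(\beta)\ne0$. By the exact sequence of the triple, $(W,F^+)$ is $(a\psi+\eta)$--acyclic.

Applying Lemma \ref{glue} to $(M,\emptyset)$ and $F$, and then (N1), we conclude that
\begin{equation}\label{ray}
\omega_n=n\phi+a\psi+\eta
\end{equation}
is fibred for all large integers $n$. Both $\phi$ and $\eta$ vanish on $\bd M$ and on the lifts of $\CC$, so $\omega_n/a$ agrees with $\psi$ there. In the cover defined by $\omega_n$ modulo $a$, the class $\omega_n/a$ is integral, and it is the class of the required fibration.
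\end{proof}

\noindent{\bf Remarks}\quad Let $f\colon\bd M\to S^1$ be a fibration. Two fibrations of a torus in the same class are isotopic. So if the class of $f$ is the restriction of a class in $H^1(M;\Q)$, the theorem says that $f$ lifts to the boundary of a fibration of some finite cover. The converse follows from the transfer. For example, the fibration of the boundary of any hyperbolic knot exterior by longitudes extends over a finite cover.

If $M$ is closed we may take $\psi=0$. Then every lift of every loop of $\CC$ lies in the kernel of the fibred class, and so is homotopic into a fibre.

\section{Boundary slopes and degeneracy slopes of virtual fibres}\label{sec5}

In this last section $\bd M$ is non-empty. A fibration of $M$ determines two slopes on each boundary torus $T$. One is the slope of the fibre. For the other, recall that the monodromy is pseudo-Anosov. The ends of its stable prongs suspend to a non-empty family $\delta_T$ of parallel closed orbits on $T$, whose slope is the \emph{degeneracy slope}. The two slopes are different, since $\delta_T$ is transverse to the fibres. We show that virtually there is no other restriction.

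We use some standard facts about the suspension flow. It depends only on the fibred cone \cite{Fr1}. By the Euler--Poincar\'e formula, every class $\omega$ in the closure of the cone satisfies
\begin{equation}\label{euler}
x(\omega)=\sum_o\Big(\frac{p_o}2-1\Big)\omega(o)+\frac12\sum_T\omega(\delta_T),
\end{equation}
where $o$ runs over the interior singular orbits and $p_o$ is the number of prongs at $o$. If each $T$ is filled along a slope meeting $\delta_T$ at least twice, the flow gives a pseudo-Anosov flow on the closed manifold, in which the cores are closed orbits \cite{Fr2}. Lastly, for a pseudo-Anosov flow on a closed manifold, Mosher \cite{Mo} showed that $x(\omega)\ge\sum_o(p_o/2-1)\,\omega(o)$ for every class $\omega$.

\begin{thm}\label{slopes}
Let $\alpha,\beta$ be slope systems on $M$ with $\alpha_T\ne\beta_T$ for every $T$. Then $M$ has a finite cover which fibres over the circle so that, on every boundary torus of the cover, the slope of the fibre is the lift of $\alpha$ and the degeneracy slope is the lift of $\beta$.
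\end{thm}

\begin{proof}
Apply Theorem \ref{classes} to the marking given by $\alpha$ and the empty set of loops. In a finite cover we get a class $\psi$ which vanishes on $\alpha$ and is non-zero on every boundary torus. So $\psi(\beta_T)\ne0$ for all $T$, and we may use this $\beta$ in the proof of Theorem \ref{main}. The fibred classes $\omega_n$ of (\ref{ray}) restrict to $a\psi$ on the boundary, so their fibres have slope $\alpha$ on every torus.

One fibred cone contains $\omega_n$ for infinitely many $n$, and therefore has $\phi=[F]$ in its closure. We claim that its degeneracy slopes are given by $\beta$.

Suppose that $\delta_T$ does not have slope $\beta_T$ for some $T$. By residual finiteness, there is a finite regular cover in which the lifts of $\beta_T$ have degree at least two. The preimage of $F$ is still norm-minimizing \cite[Corollary 6.13]{Ga1}. So after passing to this cover, we may assume that $\beta_T$ meets $\delta_T$ at least twice. Fill $T$ along $\beta_T$, and fill each other torus $T'$ along any slope meeting $\delta_{T'}$ at least twice. Call the closed manifold $N$.

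Since $\phi$ vanishes on $\bd M$, it extends uniquely to a class on $N$, and this class vanishes on the cores. By Mosher's inequality and (\ref{euler}),
$$x_N(\phi)\ \ge\ \sum_o\Big(\frac{p_o}2-1\Big)\phi(o)\ =\ x_M(\phi)\ =\ \chi_-(F).$$
On the other hand, tube the boundary curves of $F$ in pairs on the tori other than $T$, and cap off those on $T$ by meridian disks. The resulting surface represents $\phi$ in $N$. As $F$ meets $T$ and its components have negative Euler characteristic, this surface has complexity less than $\chi_-(F)$. This contradiction proves the claim.
\end{proof}

\noindent{\bf Remarks}\quad In particular every slope is virtually fibred, which answers Sun's question. Taking $\alpha$ to be the meridians of a link $L$ with hyperbolic complement in a closed orientable 3--manifold, we get a finite cover branched over $L$ which fibres with the preimage of $L$ transverse to the fibres.

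For the figure--8 knot complement, the fibre has the longitudinal slope and the degeneracy slope is the meridian. The theorem gives a finite cover in which these two roles are exchanged. Non-orientable manifolds, such as the Gieseking manifold, are dealt with by passing to the orientable double cover. As in \cite{KR}, slopes on a Klein bottle cusp are then taken on the covering torus.

The cover must vary with the slope, by an argument like that of Hatcher \cite{Ha}. Let $M$ have one boundary torus, and let $M'$ be a cover whose boundary tori $T_1,\dots,T_k$ have degrees $w_1,\dots,w_k$. A class on $M'$ which vanishes on all lifts of a slope $\alpha$ restricts on $T_i$ to $a_i$ times the pullback of the class dual to $\alpha$. Let $a'_i$ be the corresponding numbers for a second class and a slope $\alpha'\ne\alpha$. The cup product of the two classes is zero on $[\bd M']$, so $\sum w_ia_ia'_i=0$. Non-zero orthogonal vectors in $\R^k$ number at most $k$. Hence at most $k$ slopes of $M$ are realized, on all boundary tori at once, by fibres of $M'$.

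\end{document}
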